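\documentclass[11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\NS}{NS}
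\DeclareMathOperator{\Tr}{Tr}

\title{Prescribing fixed point multiplicities and jets on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hashimoto and Takada found a K3 surface with a point at which the fixed point multiplicities of automorphisms are unbounded. We prove that every positive integer is a multiplicity at that point. The same holds at infinitely many points of the Kummer surface of any product of two elliptic curves. We also prove that every area-preserving jet with algebraic coefficients is the jet of a K3 automorphism without periodic curves. Consequently, the Milnor algebra of every plane curve singularity over $\Qbar$ is the local algebra of a fixed point on a K3 surface.
\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma$ be an automorphism of a compact complex surface $X$ with a fixed point $p$. In the completed local ring $(\widehat\cO_p,\fm_p)$, consider the ideal $I_p(\gamma)$ generated by all $\gamma^*f-f$. We call $\widehat\cO_p/I_p(\gamma)$ the \emph{local algebra} of $\gamma$ at $p$. Its dimension $\nu_p(\gamma)$, the \emph{multiplicity}, is finite exactly when the fixed point is isolated. Following Hashimoto and Takada \cite{HT}, we study the set
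\[
M(X,p)=\{\nu_p(\gamma)\mid \gamma\in\Aut(X),\ \gamma(p)=p,\ \nu_p(\gamma)<\infty\}.
\]

The finite multiplicities are bounded along the iterates of one map \cite{SS} and, more generally, on a finitely generated abelian group \cite{SY}. For intersections of curves, Rib\'on \cite{Ri} proved that a group of germs in dimension two has bounded finite multiplicities if and only if its elements are determined by their jets of some fixed order. The following example shows that $M(X,p)$ can be infinite.

\begin{example}[{\cite[Theorem A]{HT}}]\label{ex:HT}
Let $X\subset\bP^1\times\bP^1\times\bP^1$ be the K3 surface with affine equation
\begin{equation}\label{eq:HT}
(x^2+y^2)+(1+x^2y^2)z+(x^2+xy+y^2)z^2=0,
\end{equation}
and let $p=(0,0,0)$. For each $n$, some automorphism of $X$ fixes $p$, is congruent to $\id$ modulo $\fm_p^n$, and has no invariant curve. Its multiplicity is at least $n(n+1)/2$.
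\end{example}

Which multiplicities occur, and which jets other than the identity? We determine $M(X,p)$ in this example, and we show that every area-preserving jet with algebraic coefficients occurs on some K3 surface.

Throughout, a curve in a K3 surface is compact and irreducible. It is \emph{periodic} for $\gamma$ if a positive power of $\gamma$ preserves it. Local coordinates $(u,v)$ centered at a point are \emph{Darboux coordinates} if the holomorphic $2$-form is a constant multiple of $du\wedge dv$. For a field $k\subset\bC$, let $G(k)$ be the group of formal automorphisms of the plane over $k$ that fix the origin and have Jacobian determinant $1$.

\begin{thmintro}\label{th:A}
Let $X$ and $p$ be as in Example~\ref{ex:HT}.
\begin{enumerate}
\item For every $m\ge1$, there is an automorphism $\gamma$ of $X$ without periodic curves such that $\gamma(p)=p$ and $\nu_p(\gamma)=m$. In particular,
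\[ M(X,p)=\{1,2,3,\dots\}. \]
\item Let $\phi\in G(\bQ(\sqrt{-1}))$ be tangent to the identity, and let $n\ge1$. There is an automorphism $\gamma$ of $X$ without periodic curves that fixes $p$ and satisfies $\gamma\equiv\phi\bmod\fm_p^{n+1}$ in suitable Darboux coordinates.
\end{enumerate}
\end{thmintro}

The theorem of Hashimoto and Takada is the case $\phi=\id$ of (2). They also deduce that the intersection multiplicity $\mu_p(C\cdot C')$ of two isomorphic curves can be arbitrarily large \cite[Theorem B]{HT}. Here too every value is attained.

\begin{thmintro}\label{th:B}
With $X$ and $p$ as above, let $C$ be a nonsingular curve through $p$. For every $m\ge1$, some automorphism $\gamma$ of $X$ fixing $p$ satisfies $\mu_p(C\cdot\gamma(C))=m$.
\end{thmintro}

If the surface may vary, we can drop the condition on the linear part and allow all algebraic coefficients.

\begin{thmintro}\label{th:C}
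Let $\phi\in G(\Qbar)$ and $n\ge1$. There are a K3 surface $Y\subset\bP^1\times\bP^1\times\bP^1$ defined over a number field, a point $q\in Y$, and a symplectic automorphism $\gamma$ of $Y$ without periodic curves, such that $\gamma(q)=q$ and $\gamma\equiv\phi\bmod\fm_q^{n+1}$ in suitable Darboux coordinates.
\end{thmintro}

The statement is false with $\bC$ in place of $\Qbar$; see Remark~\ref{rmk:transc}. For local algebras it has the following consequence.

\begin{corollary}\label{cor:milnor}
The local algebra of an isolated fixed point of a K3 automorphism is always a Milnor algebra $\bC[[u,v]]/(H_u,H_v)$. Conversely, if $H\in\Qbar[u,v]$ has an isolated critical point at the origin, then its Milnor algebra is the local algebra of a fixed point of a K3 automorphism without periodic curves. If $H\in\bQ(\sqrt{-1})[u,v]$, one can use the surface and the point of Example~\ref{ex:HT}.
\end{corollary}

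Surfaces on which all multiplicities occur are also plentiful.

\begin{thmintro}\label{th:D}
Let $Y$ be the Kummer surface of a product of two elliptic curves. For infinitely many $q\in Y$, we have $M(Y,q)=\{1,2,3,\dots\}$, and for every $n$ some automorphism congruent to $\id$ modulo $\fm_q^n$ has $q$ as an isolated fixed point. In particular, K3 surfaces with such a point are dense in the period domain.
\end{thmintro}

Proposition~\ref{prop:criterion} characterizes the points of projective K3 surfaces that have the second property in Theorem~\ref{th:D}. We do not obtain a characterization of all pairs with unbounded $M(Y,q)$.

The proofs start from the idea, used in \cite{HT}, that commutators raise the order of tangency. We keep track of the leading term of a commutator, which is a Poisson bracket of binary forms. Cubic forms generate all forms of higher degree. Hence one automorphism with a nonzero cubic leading term, together with two automorphisms whose differentials are unipotent and do not commute, gives control in every degree. The three covering involutions of \eqref{eq:HT} cannot provide the cubic term: the group they generate has only multiplicities congruent to $1$ modulo $4$ at $p$ (Remark~\ref{rmk:mod4}). We obtain it from a reducible fiber that does not pass through $p$.

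\begin{remark}
Building a symplectic jet degree by degree is a familiar method on affine space; see \cite{KGEYZ,AHKS}. There one has continuous families of automorphisms, whereas our groups are countable, and \S\ref{ss:jets} deals with this difference. Lemma~\ref{lem:coset} is a version for cosets of a special case of a theorem of Cantat and Dujardin \cite[Section 3]{CD}. The real coordinates in Lemma~\ref{lem:IV} follow Cantat's study of parabolic automorphisms \cite{Ca}. Dinh, Oguiso, Yu and Zhou \cite{DOYZ} use leading terms along a pointwise fixed curve of a product Kummer surface for a different purpose, namely non-finite generation.
\end{remark}

Section~\ref{sec:prelim} contains the local theory. Section~\ref{sec:K3} provides the global tools, and Section~\ref{sec:main} proves the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Commutators and leading terms}
We use the group $G(R)$ for any $\bQ$-algebra $R$. Put $\fm=(u,v)\subset R[[u,v]]$, and write $O(d)$ for terms in $\fm^d$. For $j\ge1$, the elements congruent to $\id$ modulo $\fm^{j+1}$ form a normal subgroup $G_j(R)$. For a subgroup $\Gamma\subset G(R)$, we put $\Gamma_j=\Gamma\cap G_j(R)$. Commutators are $[\phi,\psi]=\phi^{-1}\psi^{-1}\phi\psi$.

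Let $S_d(R)$ be the module of binary forms of degree $d$. Put $\xi_H=(H_v,-H_u)$ and $\{H,K\}=H_uK_v-H_vK_u$. If $\gamma\in G_j(R)$, the Jacobian condition shows that its part of degree $j+1$ is divergence free. Therefore
\[ \gamma=\id+\xi_H+O(j+2) \]
for a unique $H\in S_{j+2}(R)$, which we denote by $\sigma_j(\gamma)$. For $H\in S_{j+2}(R)$, let $e(H)\in G_j(R)$ be the formal time-one flow of $\xi_H$. Then $\sigma_j(e(H))=H$ and $e(H)^N=e(NH)$.

\begin{lemma}\label{lem:sigma}
\begin{enumerate}
\item The map $\sigma_j\colon G_j(R)\to S_{j+2}(R)$ is a surjective homomorphism with kernel $G_{j+1}(R)$.
\item If $\phi\in G_j(R)$ and $\psi\in G_l(R)$, then $[\phi,\psi]\in G_{j+l}(R)$ and $\sigma_{j+l}([\phi,\psi])=\{\sigma_j(\phi),\sigma_l(\psi)\}$. In particular, $G_l/G_{l+1}$ is central in $G_1/G_{l+1}$.
\item If $g$ is a formal automorphism with constant Jacobian determinant and linear part $L$, then $\sigma_j(g^{-1}\gamma g)=(\det L)^{-1}\sigma_j(\gamma)\circ L$ for $\gamma\in G_j(R)$.
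\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (3) follow by substitution. For (2), put $H=\sigma_j(\phi)$ and $K=\sigma_l(\psi)$. Taylor's formula gives
\[
\phi\psi-\psi\phi=D\xi_H\cdot\xi_K-D\xi_K\cdot\xi_H+O(j+l+2)=\xi_{\{H,K\}}+O(j+l+2).
\]
Since $\psi\phi$ is tangent to the identity, $[\phi,\psi]-\id$ has the same expansion.
\end{proof}

Let $k_0\subset k$ be subfields of $\bC$. We say that $\Gamma\subset G(k)$ is \emph{full over $k_0$} if $\sigma_1(\Gamma_1)$ spans $S_3(k)$ over $k_0$. We will deduce fullness from the following condition.
\begin{itemize}
\item[$(*)$] We have $\Gamma_1\ne\Gamma_2$, and $\Gamma$ contains elements $\alpha,\beta$ with linear parts $I+E$, $I+F$, where $E,F$ are nilpotent and $c=\Tr(EF)\ne0$.
\end{itemize}
For nonzero nilpotent $2\times2$ matrices, $c\ne0$ means that $\ker E\ne\ker F$.

\begin{lemma}\label{lem:full}
Let $\Gamma\subset G(k)$ be a subgroup.
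\begin{enumerate}
\item If $(*)$ holds and $k=k_0[c]$, then $\Gamma$ is full over $k_0$.
\item If $\Gamma$ is full over $k_0$, then $\sigma_j([\Gamma_1,\Gamma_1]\cap G_j(k))$ spans $S_{j+2}(k)$ over $k_0$ for every $j\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $V\ne0$ be the $k_0$-span of $\sigma_1(\Gamma_1)$. By Lemma~\ref{lem:sigma}(3), it is stable under the unipotent operators induced by $I+E$ and $I+F$, and hence under their logarithms. So the stabilizer of $V$ in $\mathfrak{sl}_2(k)$ is a Lie algebra over $k_0$ containing $E$ and $F$. We have $[[E,F],E]=2cE$ and $[[E,F],F]=-2cF$. The stabilizer therefore contains $kE$, $kF$ and $k[E,F]$, and so equals $\mathfrak{sl}_2(k)$. The additive span of $\mathfrak{sl}_2(k)\cdot V$ is then a nonzero invariant $k$-subspace contained in $V$. Since $S_3(k)$ is irreducible, $V=S_3(k)$.

(2) We have $\{u^3,u^av^b\}=3b\,u^{a+2}v^{b-1}$, and there is a similar formula for $v^3$. Every monomial of degree at least $3$ is divisible by $u^2$ or $v^2$. Thus the brackets of $S_3(k)$ with $S_{j+1}(k)$ generate $S_{j+2}(k)$ additively. Now use Lemma~\ref{lem:sigma}(2) and induction on $j$.
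\end{proof}

\subsection{Multiplicities}
For $\gamma\in G(\bC)$, the ideal $I_0(\gamma)$ is generated by the two components of $\gamma-\id$. If $\nu_0(\gamma)=m<\infty$, then $\fm^m\subset I_0(\gamma)$, so Nakayama's lemma gives
\begin{equation}\label{eq:determinacy}
I_0(\gamma')=I_0(\gamma)\qquad\text{for all }\gamma'\in\gamma G_m(\bC).
\end{equation}

\begin{proposition}\label{prop:mult}
Suppose that $\Gamma\subset G(\bC)$ satisfies $(*)$ and that $\alpha$ fixes a smooth curve germ pointwise. Let $m\ge1$.
\begin{enumerate}
\item Some $\gamma\in\Gamma\setminus\Gamma_1$ has $\nu_0(\gamma)=m$.
\item For each smooth curve germ $C$, some $\gamma\in\Gamma$ has $\mu_0(C\cdot\gamma(C))=m$.
\item Some $\gamma\in\Gamma_m$ has $\nu_0(\gamma)=(m+1)^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:full}, the additive group $\sigma_j(\Gamma_j)$ spans $S_{j+2}(\bC)$ for every $j\geq1$. Hence it is Zariski dense.

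(1) The linear part of $\alpha\beta$ has determinant $1$ and trace $2+c\ne2$, so $\nu_0(\alpha\beta)=1$. Let $m\ge2$. After a linear change of coordinates, $\ker E$ is the $u$-axis. If $\ell=0$ is the fixed curve, then
\[ \alpha-\id=(\ell a,\ell b),\qquad \ell=v+O(2),\quad a(0)\ne0,\quad b(0)=0. \]
Choose $\delta\in\Gamma_{m-1}$ such that $H=\sigma_{m-1}(\delta)$ satisfies $H(1,0)\ne0$. The ideal $I_0(\delta^{-1}\alpha)$ is generated by the components of $\alpha-\delta$, namely
\[ \ell a-H_v+O(m+1)\quad\text{and}\quad \ell b+H_u+O(m+1). \]
The first defines a smooth curve tangent to the $u$-axis, on which $\ell$ vanishes to order at least $m$. On this curve, the second equals $(m+1)H(1,0)u^m$ plus higher terms. Thus $\nu_0(\delta^{-1}\alpha)=m$.

(2) One of $\alpha,\beta$ moves the tangent line of $C$, which settles $m=1$. For $m\ge2$, we may assume that $C$ has an equation $\ell=v+O(2)$. Choose $\delta$ and $H$ as in (1). Then $\ell\circ\delta=\ell-H_u+O(m+1)$ vanishes to order exactly $m$ on $C$. Take $\gamma=\delta^{-1}$.

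(3) Choose $\gamma\in\Gamma_m$ such that $H=\sigma_m(\gamma)$ is nonzero and square-free. The initial forms $H_v$ and $-H_u$ of $\gamma-\id$ are then coprime of degree $m+1$.
\end{proof}

\subsection{Approximation of jets}\label{ss:jets}
In this subsection, $k$ is a number field and $n\ge1$. For $\phi\in G(k[\eps])$, we denote its specialization at $\eps=N$ by $\phi^{(N)}\in G(k)$, and similarly for subgroups. ``For all sufficiently divisible $N$'' means for all positive multiples of some positive integer.

\begin{lemma}\label{lem:divisible}
Let $\Lambda\subset G_j(k)$ be a subgroup such that $\sigma_l(\Lambda_l)$ spans $S_{l+2}(k)$ over $\bQ$ for every $l\ge j$. If $\phi\in G_j(k[\eps])$ and $\phi^{(0)}=\id$, then $\phi^{(N)}\in\Lambda G_n(k)$ for all sufficiently divisible $N$.
\end{lemma}
\begin{proof}
We first show by induction on $l\ge j$ that each $\psi\in G_j(k)$ has a positive power in $\Lambda G_l(k)$. This is clear for $l=j$. Suppose that $\psi^a=\lambda\eta$ with $\lambda\in\Lambda$ and $\eta\in G_l(k)$. Choose $b\geq1$ with $b\sigma_l(\eta)\in\sigma_l(\Lambda_l)$. Since $\eta$ is central in $G_1(k)/G_{l+1}(k)$, we get $\psi^{ab}\in\lambda^b\eta^bG_{l+1}(k)\subset\Lambda G_{l+1}(k)$.

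Next, remove the leading terms of $\phi$ one degree at a time, using Lemma~\ref{lem:sigma}(1). At each step the leading term vanishes at $\eps=0$. So modulo $G_n(k[\eps])$, the element $\phi$ is a finite product of elements $e(\eps^rH)$, where $r\ge1$ and $H$ is a form over $k$ of degree at least $j+2$. Such a factor specializes to $e(H)^{N^r}$, which lies in $\Lambda G_n(k)$ for all sufficiently divisible $N$.
\end{proof}

\begin{proposition}\label{prop:jets}
Let $\Gamma\subset G(k)$ be full over $\bQ$.
\begin{enumerate}
\item Let $\phi\in G(k)$. If its linear part is conjugate under $\GL_2(k)$ to a linear map belonging to $\Gamma G_n(k)$, then $B^{-1}\phi B\in\Gamma G_n(k)$ for some $B\in\GL_2(k)$.
\item If $\alpha\in\Gamma$ has a unipotent linear part $L$, then $L^N\in\Gamma G_n(k)$ for some $N\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:full}(2), we can apply Lemma~\ref{lem:divisible} to $\Lambda=\Gamma_1$ with $j=1$.

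(1) We may assume that $\phi=L\psi$, where $L\in\Gamma G_n(k)$ is linear and $\psi\in G_1(k)$. The series $\eps^{-1}\psi(\eps u,\eps v)$ lies in $G_1(k[\eps])$ and specializes to $\id$ at $\eps=0$. So $B=NI$ works for all sufficiently divisible $N$.

(2) The map $\alpha$ acts unipotently on each $k[[u,v]]/\fm^l$. Hence the Taylor coefficients of $L^{-N}\alpha^N$ are polynomials in $N$. They define an element of $G_1(k[\eps])$ that specializes to $\id$ at $\eps=0$. Thus $L^{-N}\alpha^N\in\Gamma G_n(k)$ for some $N\geq1$.
\end{proof}

The next lemma will transfer linear maps from a degenerate surface to a smooth one.

\begin{lemma}\label{lem:specialize}
Let $\Gamma\subset G(k[\eps])$ be a subgroup in whose elements the terms of degree at most $2$ do not depend on $\eps$. Suppose that $\Gamma^{(0)}$ is full over $\bQ$. Then every $\Gamma^{(N)}$ is full over $\bQ$, and each $\gamma\in\Gamma$ satisfies $\gamma^{(0)}\in\Gamma^{(N)}G_n(k)$ for all sufficiently divisible $N$.
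\end{lemma}
\begin{proof}
Fullness depends only on terms of degree at most $2$, which proves the first claim. Choose $w_1,\dots,w_r\in\Gamma_1$ such that $\Lambda=\langle w_1^{(0)},\dots,w_r^{(0)}\rangle$ is full over $\bQ$. Each $(w_a^{(0)})^{-1}w_a$ lies in $G_2(k[\eps])$ and specializes to $\id$ at $\eps=0$. By Lemma~\ref{lem:full}(2), Lemma~\ref{lem:divisible} applies to $[\Lambda,\Lambda]$ with $j=2$. For all sufficiently divisible $N$, it gives
\[ w_a^{(N)}\in w_a^{(0)}[\Lambda,\Lambda]G_n(k)\qquad(a=1,\dots,r). \]
So the $w_a^{(N)}$ define elements of the nilpotent group $\Lambda G_n(k)/G_n(k)$ that generate its abelianization. They therefore generate the whole group, that is, $\Lambda\subset\Gamma^{(N)}G_n(k)$. Finally, Lemma~\ref{lem:divisible} with $j=1$ gives $(\gamma^{(0)})^{-1}\gamma^{(N)}\in\Lambda G_n(k)$ for all sufficiently divisible $N$.
\end{proof}

\section{K3 surfaces and their automorphisms}\label{sec:K3}

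\subsection{Definitions and properties}
Our references for K3 surfaces are \cite{BHPV,Hu}. Let $Y$ be a projective K3 surface with a nonzero holomorphic $2$-form $\omega$. An automorphism is \emph{symplectic} if it preserves $\omega$. Darboux coordinates at $q\in Y$ embed the group of symplectic automorphisms fixing $q$ into $G(\bC)$, and we identify such automorphisms with their Taylor series. Birational self-maps of $Y$ are automorphisms. In particular, this applies to the translations and inversions of an elliptic fibration with a section. Translations preserve $\omega$, and inversions change its sign.

The group $\Aut(Y)$ acts on $\NS(Y)_\bR$ by push-forward with finite kernel. Its image is a discrete group of isometries of the hyperbolic space of positive rays. We use the following standard facts on such groups \cite{Ra}.
\begin{itemize}
\item The iterates of a parabolic element move every boundary point towards its fixed point.
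\item Two parabolic elements with distinct fixed points generate a non-elementary group.
\item An infinite normal subgroup of a non-elementary group is non-elementary, and so contains a loxodromic element.
\item An elementary group is finitely generated and virtually abelian.
\end{itemize}
A loxodromic element $a$ has isotropic eigenvectors $\vartheta_a^\pm$ with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. We normalize them to have degree $1$ against a fixed ample class.

\begin{lemma}\label{lem:coset}
Let $h_1,h_2$ be the fiber classes of two genus one fibrations on $Y$, and assume that $h_1+h_2$ is ample. Suppose that $\Gamma\subset\Aut(Y)$ contains elements $\alpha_1,\alpha_2$ of infinite order fixing $h_1,h_2$, respectively. If $\Delta$ is an infinite normal subgroup of $\Gamma$, then every coset $\gamma\Delta\subset\Gamma$ contains a loxodromic automorphism without periodic curves.
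\end{lemma}
\begin{proof}
The elements $\alpha_1,\alpha_2$ are parabolic with distinct fixed points $[h_1],[h_2]$. Hence $\Delta$ contains a loxodromic element $\delta$, say with spectral radius $\lambda$. Put $a=\alpha_1^r\delta\alpha_1^{-r}$ and $b=\alpha_2^r\delta\alpha_2^{-r}$. For large $r$, the vectors $\vartheta_a^\pm$ are close to the ray of $h_1$, and $\vartheta_b^\pm$ are close to the ray of $h_2$. Since the ample cone is open, we can fix $r$ so that both classes $\vartheta_a^\pm+\vartheta_b^-$ are ample. Replacing $a$ by $a^{-1}$ if necessary, we may assume that $\gamma\vartheta_b^+$ is not proportional to $\vartheta_a^-$. Then $(\gamma\vartheta_b^+,\vartheta_a^-)>0$.

Put $\gamma_l=a^l\gamma b^l\in\gamma\Delta$. As $l\to\infty$, for some $C>0$ we have
\[
\lambda^{-2l}\gamma_l\to C\,(\,\cdot\,,\vartheta_b^-)\,\vartheta_a^+,\qquad
\lambda^{-2l}\gamma_l^{-1}\to C\,(\,\cdot\,,\vartheta_a^+)\,\vartheta_b^-.
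\]
Both limits have rank one and positive trace. So $\gamma_l$ is loxodromic for large $l$, with $\vartheta_{\gamma_l}^+\to\vartheta_a^+$ and $\vartheta_{\gamma_l}^-\to\vartheta_b^-$. In particular, $\vartheta_{\gamma_l}^++\vartheta_{\gamma_l}^-$ is ample for large $l$. The class of a periodic curve would be orthogonal to both summands, so there is no such curve.
\end{proof}

\subsection{Translations near a fiber of type $\mathrm{IV}^*$}

\begin{lemma}\label{lem:IV}
Let $Y\to\bP^1$ be an elliptic fibration with a fiber $\Phi$ of type $\mathrm{IV}^*$, and let $t$ be a local parameter on the base vanishing at $\Phi$. Let $C,C'$ be sections meeting the same component of $\Phi$ at distinct points, and let $\tau$ be the translation taking $C$ to $C'$.
\begin{enumerate}
\item Near $\Phi$, the map $\tau$ is the time-one flow of the Hamiltonian vector field of a function $H(t)$ with $H(0)=0$ and $H'(0)\ne0$.
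\item For infinitely many $q\in C$, the fiber through $q$ is smooth, and some power of $\tau$ fixes it pointwise and has differential different from $I$ at $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Hamiltonian vector field $\xi$ of $t$ is holomorphic over a disc and tangent to the compact fibers, so it is complete. Its flow acts on smooth fibers by translations. The component met by $C$ and $C'$ is simple, and its part in the smooth locus of $\Phi$ is isomorphic to $\bC$. On that part $\xi$ has no zero, so the flow is transitive there. The implicit function theorem gives a holomorphic function $\lambda(t)$ with $\lambda(0)\ne0$ such that the flow of time $\lambda(t)$ takes $C$ to $C'$. This map agrees with $\tau$ on the smooth fibers, hence everywhere near $\Phi$. Put $H=\int_0^t\lambda\,dt$.

(2) Over a small disc not containing $t=0$, choose a holomorphic basis $\varpi_1,\varpi_2$ of the periods of $\xi$. Write $\lambda=r_1\varpi_1+r_2\varpi_2$ with a real analytic map $r=(r_1,r_2)$ to $\bR^2$. The fiber of $r$ over $(a_1,a_2)$ is the zero set of the holomorphic function $\lambda-a_1\varpi_1-a_2\varpi_2$. If this function vanished identically, then $(a_1,a_2)$ would be invariant under the monodromy around $\Phi$. The monodromy of type $\mathrm{IV}^*$ has no eigenvalue $1$, so we would get $\lambda=0$, which is false.

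Thus $r$ has discrete fibers, and so is a local diffeomorphism on some nonempty open set. This set contains infinitely many $t_0$ with $r(t_0)\in\bQ^2$. If $Nr(t_0)\in\bZ^2$ with $N\geq1$, then near $t_0$ the map $\tau^N$ is the flow of $\xi$ for the time
\[ N\bigl(r_1(t)-r_1(t_0)\bigr)\varpi_1(t)+N\bigl(r_2(t)-r_2(t_0)\bigr)\varpi_2(t). \]
This function has a simple zero at $t_0$, which proves (2).
\end{proof}

\subsection{K3 surfaces in $\bP^1\times\bP^1\times\bP^1$}\label{ss:wehler}
Let $Y$ be a smooth surface of tri-degree $(2,2,2)$ with affine equation
\[ f=f_0(x,y)+f_1(x,y)z+f_2(x,y)z^2=0. \]
It is a K3 surface with $2$-form $\omega=dx\wedge dy/f_z$. The three projections to $\bP^1\times\bP^1$ have degree two. Their covering involutions $\iota_x,\iota_y,\iota_z$ change only the indicated coordinate, and they change the sign of $\omega$. Let $h_x,h_y$ be the fiber classes of the genus one fibrations $x$ and $y$. If $f_0,f_1,f_2$, viewed as forms of bi-degree $(2,2)$, have no common zero, then $(x,y)\colon Y\to\bP^1\times\bP^1$ is finite and $h_x+h_y$ is ample.

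Assume that $f_0(0,0)=f_2(0,0)=0$ and $f_1(0,0)=1$. Then $(x,y)$ are local coordinates at both $(0,0,0)$ and $(0,0,\infty)$, and $\iota_z$ exchanges these points. Put
\[ \iota_x'=\iota_z\iota_x\iota_z,\qquad\iota_y'=\iota_z\iota_y\iota_z. \]
In the coordinates $(x,y)$, the germs of $\iota_x',\iota_y'$ at $(0,0,0)$ are given by the same formulas as those of $\iota_x,\iota_y$ at $(0,0,\infty)$. Regarding $z$ as a power series in $x,y$, we obtain Darboux coordinates at $(0,0,0)$ by
\begin{equation}\label{eq:darboux}
u=\int_0^x\frac{dx}{f_z},\qquad v=y.
\end{equation}
If $f$ has coefficients in a $\bQ$-algebra, then so do this coordinate change and its inverse.

\section{Main results}\label{sec:main}

\subsection{The surface of Hashimoto and Takada}
Let $f$ be the left-hand side of \eqref{eq:HT}, and write $i=\sqrt{-1}$. The surface $X$ is smooth, and $(x,y)$ is finite on it \cite[Proposition 4.1 and Lemma 4.2]{HT}. So $h_x+h_y$ is ample. Also $f_z=1+O(4)$ at $p$, so the coordinates \eqref{eq:darboux} agree with $(x,y)$ modulo $\fm_p^5$.

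The involution $\iota_x$ is given by
\[ x\mapsto-x-\frac{yz^2}{1+y^2z+z^2}, \]
and $\iota_y$ by the symmetric formula. Evaluating near $z=0$ and $z=\infty$, we see that
\[ \alpha=\iota_x\iota_x'\quad\text{and}\quad\beta=\iota_y\iota_y' \]
fix $p$ and have linear parts $(x+y,y)$ and $(x,x+y)$. Moreover, $\alpha$ fixes the germ $y=0$ pointwise. We also use the automorphism
\[ \zeta(x,y,z)=(ix,iy,-z), \]
which sends $f$ to $-f$, fixes $p$, and satisfies $\zeta^*\omega=-\omega$.

\begin{remark}\label{rmk:mod4}
The map $\zeta$ commutes with $\iota_x,\iota_y,\iota_z$. Let $\gamma$ be a word in these involutions with an isolated fixed point at $p$. For small $a\ne0$, the map $\gamma-(1+a)\id$ has $\nu_p(\gamma)$ zeros near the origin, counted with multiplicity. The origin is a simple zero, and the other zeros form $\zeta$-orbits of length $4$. Hence $\nu_p(\gamma)\equiv1\bmod4$.
\end{remark}

Choose $\kappa\in\bC$ with $\kappa^2=-(1+i)/(1+2i)$. Note that $\kappa\ne0$ and $1+\kappa^2\ne0$. The equation of $X$ in the variables $(x/\kappa,y/\kappa,z)$ has coefficients in $k=\bQ(i)$. We use this $k$-structure on $X$ below.

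\begin{lemma}\label{lem:theta}
There is a symplectic automorphism $\theta$ of $X$, defined over $k$ and fixing $p$, whose expansion in $(x,y)$ has a nonzero quadratic part.
\end{lemma}
\begin{proof}
We have $f(x,y,0)=x^2+y^2$ and
\[ f(x,y,1+i)=(1+2i)\bigl((x+y)^2-\kappa^2(1-xy)^2\bigr). \]
Hence $X$ contains the curves
\[
C=\{z=0,\ y=ix\},\qquad D=\{z=1+i,\ y=r(x)\},\quad\text{where } r(x)=\frac{\kappa-x}{1+\kappa x}.
\]
Both are defined over $k$, and both are sections of the two fibrations $x$ and $y$. Let $j_x$ and $j_y$ be the inversions of these fibrations with zero section $D$. Let $\tau$ be the translation of the fibration $x$ that takes $C$ to $D$. Put
\[ \theta=\tau^{-1}j_yj_x\tau. \]
This automorphism is symplectic and defined over $k$. It fixes $C$ pointwise, and $p\in C$.

Let $\partial$ denote the vector field $d/dx$ along $C$ or along $D$. Since $j_yj_x$ is symplectic and fixes $D$ pointwise, its differential along $D$ has the form
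\begin{equation}\label{eq:shear}
\eta\mapsto\eta+b(x)\,\omega(\partial,\eta)\,\partial
\end{equation}
for some function $b$. To compute $b$, use $(x,y)$ as coordinates at a general point of $D$. There $\partial=\partial_x+r'\partial_y$. Both inversions fix $\partial$, while $j_x$ negates $\partial_y$ and $j_y$ negates $\partial_x$. So $j_yj_x$ sends $\partial_y$ to $\partial_y-2\partial/r'$. As $\omega(\partial,\partial_y)=1/f_z$, we get $b=-2f_z/r'$ on $D$. Substituting
\[ f_z=1+x^2y^2+2(1+i)(x^2+xy+y^2),\qquad r'=-\frac{1+\kappa^2}{(1+\kappa x)^2}, \]
we find
\[
b(x)=\frac{2}{1+\kappa^2}\Bigl(1+2(1+i)\kappa^2-2i\kappa x+\cdots\Bigr).
\]
In particular, $b'(0)\ne0$.

The translation $\tau$ preserves both $x$ and $\omega$. Hence the differential of $\theta$ along $C$ is also given by \eqref{eq:shear}, with the same function $b$. Since $f_z=1-x^4$ on $C$, we obtain
\[ \frac{\partial(x\circ\theta)}{\partial y}(x,ix)=\frac{b(x)}{1-x^4}. \]
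The right-hand side has nonzero derivative at $x=0$. So some second derivative of $x\circ\theta$ is nonzero at $p$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:A} and~\ref{th:B}]
Let $\Gamma$ be the group of symplectic automorphisms of $X$ that fix $p$ and are defined over $k$. The Darboux coordinates $(u/\kappa,v/\kappa)$ identify it with a subgroup of $G(k)$. It contains $\alpha,\beta,\theta,\zeta^2$, and it is normalized by $\zeta$.

In the coordinates $(x,y)$ we have $\zeta^2=-\id$. Conjugation by $\zeta^2$ thus keeps the linear part of $\theta$ and negates its quadratic part. Hence $[\theta,\zeta^2]\in\Gamma_1\setminus\Gamma_2$, and $(*)$ holds with $c=1$. By Lemma~\ref{lem:full}(1), $\Gamma$ is full over $k$. By Lemma~\ref{lem:sigma}(3), conjugation by $\zeta$ multiplies $\sigma_1$ by $i$. Therefore $\Gamma$ is full over $\bQ$.

In particular, each $\Gamma_n$ is infinite. The elements $\beta$ and $\alpha$ have infinite order and fix $h_x$ and $h_y$, respectively. By Lemma~\ref{lem:coset}, every coset of $\Gamma_n$ in $\Gamma$ contains an automorphism without periodic curves.

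Theorem~\ref{th:A}(1) now follows from Proposition~\ref{prop:mult}(1) and \eqref{eq:determinacy}. Theorem~\ref{th:B} follows from Proposition~\ref{prop:mult}(2). For Theorem~\ref{th:A}(2), Proposition~\ref{prop:jets}(1) gives $B\in\GL_2(k)$ and $\gamma\in\Gamma$ with $\gamma\equiv B^{-1}\phi B\bmod\fm^{n+1}$. We can choose $\gamma$ in its coset of $\Gamma_n$ to have no periodic curves. After the linear change of Darboux coordinates by $B$, it is congruent to $\phi$.
\end{proof}

\subsection{Arbitrary algebraic jets}
Let $k$ be a number field and $s,t\in k\setminus\{0\}$. Put
\[ P=x^2+s(xy+y^2),\qquad P'=x^2+t(xy+y^2+x^2y). \]
For $g=g_0+g_1z+g_2z^2\in\bQ[z]$, let $Y_\eps$ be the surface of tri-degree $(2,2,2)$ defined by
\begin{equation}\label{eq:family}
f=z+\eps(P+P'z^2)+\eps^2x^2y^2g(z)=0.
\end{equation}

\begin{lemma}\label{lem:smooth}
One can choose $g$ so that, for all but finitely many $\eps$, the surface $Y_\eps$ is smooth and the map $(x,y)$ is finite on it.
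\end{lemma}
\begin{proof}
Both conditions are Zariski open in $\eps$, and $\bQ^3$ is Zariski dense in $\bC^3$. So it suffices to verify them for $\eps=1$ and general $g$.

Outside the divisors $x=0$ and $y=0$, smoothness follows from Bertini's theorem. These divisors cut out the curves
\[ z+y^2(s+tz^2)=0\quad\text{and}\quad z+x^2(1+z^2)=0 \]
of bi-degree $(2,2)$. Each is a double cover of the $z$-line with four distinct branch points, so it is smooth. Hence $Y_1$ is smooth along these curves too.

The same two equations show that $f_0,f_1,f_2$ have no common zero on $x=0$ or $y=0$. The complement of these lines in $\bP^1\times\bP^1$ is an affine plane. A common zero there is a point at which $(P,1,P')/(x^2y^2)$ takes the value $-(g_0,g_1,g_2)$. For general $g$ there is no such point, because a morphism from a plane to $\bC^3$ is not dominant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
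By Lemma~\ref{lem:sigma}(1), $\phi$ agrees modulo $G_n(\Qbar)$ with the product of its linear part $L$ and finitely many elements $e(H)$. We may therefore assume that $\phi\in G(k)$ for a number field $k$. Put
\[ s=\Tr L+2\quad\text{if }\Tr L\ne\pm2,\qquad s=2\quad\text{otherwise}. \]
Choose $t\in k\setminus\{0,s\}$ with $\bQ((t-s)^2)=k$. For instance, take $t-s$ to be a primitive element of $k$ plus a large integer. Fix $g$ as in Lemma~\ref{lem:smooth}, and let $q=(0,0,0)$.

Solving \eqref{eq:family} near $q$ gives $z\in\eps\fm^2\subset k[\eps][[x,y]]$. The same holds for $1/z$ near $(0,0,\infty)$. In $f/\eps$, the coefficients of $x^2$ and $x$ are
\[ 1+(1+ty)z^2+\eps y^2g(z)\quad\text{and}\quad y(s+tz^2), \]
and those of $y^2$ and $y$ are
\[ s+tz^2+\eps x^2g(z)\quad\text{and}\quad sx+t(x+x^2)z^2. \]
By the formula for the sum of the roots of a quadratic, the four involutions below fix $q$ and have expansions over $k[\eps]$. Modulo $\eps\fm^3$, these are
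\begin{equation}\label{eq:four}
\begin{aligned}
\iota_x&\equiv(-x-sy,\ y),&\qquad \iota_x'&\equiv\Bigl(-x-\frac{ty}{1+ty},\ y\Bigr),\\
\iota_y&\equiv(x,\ -y-x),&\iota_y'&\equiv(x,\ -y-x-x^2).
\end{aligned}
\end{equation}
Since $f_z\equiv1\bmod\eps\fm^4$, the same congruences hold in the coordinates \eqref{eq:darboux}. The words of even length in these involutions form a subgroup $\Gamma\subset G(k[\eps])$, whose terms of degree at most $2$ do not depend on $\eps$.

By \eqref{eq:four}, the element $\alpha=\iota_x\iota_x'$ has linear part $I+E=(x+(t-s)y,y)$. Its conjugate $\beta=\iota_y\alpha\iota_y$ has linear part $I+F$ with $\Tr(EF)=(t-s)^2$. Furthermore, $\iota_y\iota_y'=(x,y+x^2)+O(3)$. By Lemma~\ref{lem:full}(1), $\Gamma^{(0)}$ is full over $\bQ$.

At $\eps=0$, the product $\iota_x\iota_y$ is exactly linear, equal to
\[ L_s=\begin{pmatrix}s-1&s\\-1&-1\end{pmatrix}. \]
By Lemmas~\ref{lem:specialize} and~\ref{lem:smooth}, we can fix an integer $N\geq1$ with the following properties: $Y=Y_N$ is smooth, $h_x+h_y$ is ample on $Y$, the group $\Gamma^{(N)}\subset\Aut(Y)$ is full over $\bQ$, and $L_s\in\Gamma^{(N)}G_n(k)$.

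We claim that $L$ is conjugate under $\GL_2(k)$ to a linear map in $\Gamma^{(N)}G_n(k)$. If $\Tr L\ne\pm2$, then $L$ is conjugate to $L_s$, as both have the same characteristic polynomial with distinct roots. Otherwise $s=2$, and the group contains $L_2^2=-I$. By Proposition~\ref{prop:jets}(2), it also contains $(I+E)^a$ for some $a\ge1$. Now $L$ is conjugate to one of $\pm I$ and $\pm(I+E)^a$, and the claim follows.

By Proposition~\ref{prop:jets}(1), some $\gamma\in\Gamma^{(N)}$ is congruent to $\phi$ modulo $\fm^{n+1}$ after a linear change of Darboux coordinates. The automorphisms $\iota_y\iota_y'$ and $\alpha$ have infinite order and fix $h_x$ and $h_y$, respectively. The normal subgroup $\Gamma^{(N)}\cap G_n(k)$ is infinite by fullness. So Lemma~\ref{lem:coset} lets us choose $\gamma$ without periodic curves.
\end{proof}

\begin{remark}\label{rmk:transc}
A projective K3 surface with a marked point is defined over an algebraically closed field of transcendence degree at most $19+2$. All its automorphisms are defined over the same field. Consider
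\[ \phi=\bigl(u\,a(uv),\ v/a(uv)\bigr),\qquad a(w)=2+w+c_2w^2+\dots+c_{23}w^{23}, \]
with algebraically independent $c_2,\dots,c_{23}$. The Birkhoff normal form of a germ with multipliers $2$ and $1/2$ can be computed over its field of definition, and it is unique up to rescaling $w$. So if an automorphism agreed with $\phi$ to high order in Darboux coordinates, that field would contain the $22$ numbers $c_j$. This is impossible.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:milnor}]
If $\gamma$ is not tangent to the identity at an isolated fixed point, its local algebra has embedding dimension at most one. It is then $\bC[u]/(u^m)$, the Milnor algebra of $u^{m+1}+v^2$. The proof of Theorem~\ref{th:A}(1) realizes each of these algebras at $p\in X$, by Proposition~\ref{prop:mult}(1).

A K3 automorphism that is tangent to the identity at a point is symplectic. For a germ $(u,v)\mapsto(U,V)$ tangent to the identity, $(u,V)$ are formal coordinates. The germ preserves area if and only if $(v-V)\,du+(U-u)\,dV$ is closed. Hence the equations
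\[ U-u=H_V(u,V),\qquad v-V=H_u(u,V) \]
define a bijection between $G_1(k)$ and the series $H\in\fm^3$ over $k$. Under this bijection the fixed point ideal is $(H_u,H_V)$. This proves the first assertion.

For the converse, we may assume that $H\in\fm^3$, as otherwise its Milnor algebra is some $\bC[u]/(u^m)$. Apply Theorem~\ref{th:C} or Theorem~\ref{th:A}(2) to the corresponding germ, with $n$ equal to the Milnor number of $H$, and use \eqref{eq:determinacy}.
\end{proof}

\subsection{Kummer surfaces}

\begin{proof}[Proof of Theorem~\ref{th:D}]
Let $Y$ be the Kummer surface of $T\times T'$. The curves $T\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times T'$ through the $2$-torsion points give eight disjoint $(-2)$-curves $A_1,\dots,A_4$ and $B_1,\dots,B_4$. The sixteen exceptional curves $C_{ab}$ are disjoint, and $C_{ab}$ meets $A_a$ and $B_b$ once each and misses the other six. The divisors
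\[
\begin{aligned}
\Phi_1&=3A_1+\textstyle\sum_{b=1}^3(2C_{1b}+B_b),\\
\Phi_2&=3B_1+\textstyle\sum_{a=1}^3(2C_{a1}+A_a),\\
\Phi_3&=3A_2+\textstyle\sum_{b=1}^3(2C_{2b}+B_b)
\end{aligned}
\]
are of type $\mathrm{IV}^*$, so they are fibers of elliptic fibrations \cite{PS}. We apply Lemma~\ref{lem:IV} to them with the pairs of sections $(C_{21},C_{31})$, $(C_{12},C_{13})$ and $(C_{11},C_{31})$, respectively. Denote the translations by $\tau_1,\tau_2,\tau_3$, and the Hamiltonians of the first two by $H_1,H_2$.

The curve $C=C_{11}$ has multiplicity $2$ in both $\Phi_1$ and $\Phi_2$. In Darboux coordinates with $\omega=du\wedge dv$ and $C=\{v=0\}$, we thus have $H_l\equiv\frac12b_l(u)v^2\bmod v^3$ for $l=1,2$. Integrating the flow gives
\[
\tau_l(u,v)=\bigl(u+b_l(u)v+v^2(\cdots),\ v-\tfrac12b_l'(u)v^2+v^3(\cdots)\bigr).
\]
So $\tau_1$ and $\tau_2$ fix $C$ pointwise, and their differentials commute along $C$. Substitution shows that
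\begin{equation}\label{eq:wronskian}
u\circ\tau_1\tau_2-u\circ\tau_2\tau_1\equiv\tfrac32(b_1'b_2-b_1b_2')v^2\mod v^3.
\end{equation}
The ratio $b_1/b_2$ is the restriction of $H_1/H_2$ to $C$, a meromorphic function on $C$. It has a double zero at $C\cap A_1$, because $A_1$ has multiplicity $3$ in $\Phi_1$ and $1$ in $\Phi_2$. Hence it is not constant. So $b_1$ and $b_1'b_2-b_1b_2'$ are nonzero outside a finite subset of $C$.

By Lemma~\ref{lem:IV}(2), there are infinitely many $q\in C$ outside this subset at which some power $\alpha$ of $\tau_3$ fixes the fiber through $q$ pointwise and has differential $I+E\ne I$. Here $E$ is nilpotent, and its kernel is the tangent line of the fiber. The differential of $\beta=\tau_1$ at $q$ is $I+F$, where $F$ is nilpotent with kernel $T_qC$. Since $C$ is a section of the third fibration, the two kernels differ. By \eqref{eq:wronskian}, $[\tau_1,\tau_2]$ lies in $G_1(\bC)\setminus G_2(\bC)$ at $q$. Thus $\langle\alpha,\tau_1,\tau_2\rangle$ satisfies $(*)$, and Proposition~\ref{prop:mult}(1),(3) gives both properties of $q$.

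Finally, the periods of marked Kummer surfaces of Picard number $20$ are dense in the period domain; see \cite{PS} and \cite[Chapter VIII, \S8]{BHPV}. Each such surface comes from an abelian surface of Picard number $4$, which is a product of two elliptic curves by \cite{SM}.
\end{proof}

\subsection{A criterion}
Let $Y$ be a projective K3 surface and $q\in Y$. Let $K_j$ be the group of automorphisms that fix $q$ and are congruent to $\id$ modulo $\fm_q^{j+1}$.

\begin{proposition}\label{prop:criterion}
The following are equivalent.
\begin{enumerate}
\item Every $K_j$ contains an element for which $q$ is an isolated fixed point.
\item The group $K_1$ is not abelian, and no curve through $q$ has a finite $K_1$-orbit.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sigma}, the quotients $K_1/K_j$ are torsion-free and nilpotent. Since $\bigcap_jK_j=\{\id\}$, roots in $K_1$ are unique. If $K_1$ is elementary, it is finitely generated and virtually abelian, hence abelian by uniqueness of roots. The rank of $K_j$ then drops whenever $K_j\ne K_{j+1}$, so $K_j$ is trivial for large $j$. In this case both conditions fail.

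Suppose that $K_1$ is non-elementary. It is not nilpotent, so each $K_j$ is infinite, and hence non-elementary. Let $C\ni q$ be a curve with finite $K_1$-orbit. It is preserved by a loxodromic automorphism, so $C\cong\bP^1$ by \cite[Lemma 3.2]{HT}. For $\gamma\in K_2$, some power of $\gamma$ preserves $C$. This power is the identity on $C$, because a M\"obius transformation is determined by its $2$-jet. The Taylor coefficients of $\gamma^N$ are polynomials in $N$, so $\gamma$ itself is the identity on $C$. Thus (1) fails.

Now assume that there is no such curve. Cantat and Dujardin \cite[Section 3]{CD} prove that a non-elementary group has a maximal invariant reduced divisor, possibly empty, and contains a loxodromic element whose periodic curves all lie in this divisor. For $K_j$, the divisor is $K_1$-invariant by normality, so it misses $q$. This gives (1).
\end{proof}

\end{document}
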